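\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Qlb}{\overline{\QQ}_\ell}
\newcommand{\kb}{\overline{k}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
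\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GSpin}{GSpin}

\title{Simple abelian varieties over finitely generated fields and the Tate conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Tate conjecture for geometrically simple abelian varieties of prime dimension over every finitely generated field. Over finite fields Tankeev showed that their Tate classes are generated by divisors. Over function fields this has exactly one kind of exception: sevenfolds with monodromy group $G_2$. We show that these exist in every positive characteristic, and we deduce the algebraicity of their Tate classes from triality and the recently announced algebraicity of the Kuga--Satake correspondence.

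We also extend the criteria of Zarhin, Lenstra--Zarhin, and Arango-Pi\~neros--Frengley--Vemulapalli from finite fields to finitely generated fields. In the criteria of the last three authors, we replace high transitivity of the Galois group by transitivity on pairs, and we replace the restrictions on the Newton slopes by a parity condition which cannot be weakened.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a field which is finitely generated over its prime field, with algebraic closure $\kb$ and absolute Galois group $G_k$. Fix a prime $\ell$ invertible in $k$. For an abelian variety $A/k$ of dimension $g>0$, write $\mathcal{Z}^r(A)$ for its group of cycles of codimension $r$. We are concerned with the following conjecture.

\begin{conjecture}[The Tate conjecture for $A$]\label{conj:tate}
For every $r$, the classes of the elements of $\mathcal{Z}^r(A)$ span the $\QQ_\ell$-vector space $H^{2r}(A_{\kb},\QQ_\ell(r))^{G_k}$.
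\end{conjecture}

For finite $k$ this is now known. Milne \cite{Milne99} reduced it to the Hodge conjecture for CM abelian varieties, which is proved in \cite{OAI-CM}; see also \cite{Milne26}. Much less is known over function fields of positive characteristic. There the case $r=1$ is due to Zarhin and Mori, and Broe--Jiang \cite{BJ} have recently settled the case $g=4$.

\subsection{The Tate conjecture and specializations}
A \emph{Tate class} is a class in $H^{2r}(A_{\kb},\QQ_\ell(r))$ fixed by an open subgroup of $G_k$. It is \emph{exceptional} if it lies outside the algebra generated by the divisor classes of $A_{\kb}$. If all Tate classes are algebraic over $\kb$, and in particular if none is exceptional, then Conjecture~\ref{conj:tate} follows by pushing cycles forward to $A$.

Building on work of Tankeev \cite{Tankeev}, Zarhin \cite{Zarhin91}, and Lenstra--Zarhin \cite{LZ}, Arango-Pi\~neros, Frengley, and Vemulapalli \cite[Theorem~1.2]{AFV} gave five conditions which rule out exceptional classes. They concern geometrically simple abelian varieties over finite fields with commutative endomorphism algebra. Our main result carries the resulting cases of the Tate conjecture to all finitely generated fields, under weaker hypotheses.

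Let $B$ be an abelian variety of dimension $g$ over a finite field $\FF_q$. Write $2n(B)$ for the multiplicity of $1/2$ among its $2g$ Newton slopes. We say that $B$ \emph{satisfies $(\star)$} if $\End^0(B_{\overline{\FF}_q})$ is a field. This field is then a CM field of degree $2g$. We write $G_B^+\subseteq S_g$ for the Galois group of the Galois closure of its maximal totally real subfield. By a \emph{specialization} of $A$ we mean a good reduction of $A$ to a finite field; see Section~\ref{sec:notation}.

\begin{theorem}\label{thm:main}
Let $A$ be a geometrically simple abelian variety of dimension $g$ over a finitely generated field. The Tate conjecture holds for $A$ in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{m:prime} The dimension $g$ is prime.
\item\label{m:slopes} Some specialization $B$ of $A$ has $n(B)\in\{1,g-1\}$, and all its slopes other than $1/2$ lie in $\ZZ_{(2)}$.
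\item\label{m:pairs} Some specialization $B$ of $A$ satisfies $(\star)$, the group $G_B^+$ is transitive on $2$-element subsets, and at least one of $g$ and $n(B)$ is odd.
\item\label{m:spec} Some specialization of $A$ satisfies $(\star)$ and has no exceptional classes.
\end{enumerate}
Moreover $A$ has no exceptional classes, unless we are in case \ref{m:prime} and $A$ is a sevenfold of type $G_2$ as defined in Section~\ref{sec:introG2}.
\end{theorem}

\begin{remark}
We compare Theorem~\ref{thm:main} with earlier results.
\begin{enumerate}
\item Case \ref{m:prime} is due to Tankeev over finite fields, and is known over number fields by work of Tankeev and Chi \cite{Tankeev,Chi}. The new case is that of function fields of positive characteristic. It does not follow by specialization, since a simple abelian variety need not have a geometrically simple specialization.
\item For finite $k$, case \ref{m:slopes} gives the theorems of Zarhin ($n=g-1$, the K3 type) and Lenstra--Zarhin ($n=1$). Zarhin \cite{Zarhin91} also studies reductions of K3 type over global fields.
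\item Case \ref{m:pairs} improves on \cite{AFV} even for finite $k$. Together with \ref{m:slopes} it contains parts (iv) and (v) of \cite[Theorem~1.2]{AFV}.\footnote{We read the hypothesis of \cite{AFV} on endomorphisms as $(\star)$, which is how it is used in the proof of \cite[Lemma~3.2]{AFV}.} Those parts restrict the denominators of all the slopes, and require a degree of transitivity governed by the length of a segment of the Newton polygon. Our parity condition is sharp; see Remark~\ref{rem:sharp}.
\item The hypothesis of \ref{m:spec} can be tested by the combinatorial criterion \cite[Theorem~4.4]{AFV}.
\end{enumerate}
\end{remark}

\subsection{Sevenfolds of type \texorpdfstring{$G_2$}{G2}}\label{sec:introG2}
Let $M_A$ be the identity component of the Zariski closure of the image of $G_k$ on $V_A=H^1(A_{\kb},\Qlb)$. We say that $A$ is \emph{of type $G_2$} if $g=7$ and $M_A=\Gm\times G_2$, where $\Gm$ acts by homotheties and $V_A$ is the sum of two copies of the $7$-dimensional irreducible representation of $G_2$. This condition does not depend on $\ell$.

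\begin{theorem}\label{thm:G2}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{g:props} Let $A/k$ be of type $G_2$. Then $k$ has characteristic $p>0$, and $\End^0(A_{\kb})$ is the quaternion algebra over $\QQ$ ramified at $p$ and $\infty$. The slopes of $A$ are $0,\frac12,1$, with multiplicities $4,6,4$. The Tate classes of codimension $2$ form a space of dimension $6$, in which the products of divisors span a line.
\item\label{g:tate} The Tate conjecture holds for every power of an abelian variety of type $G_2$.
\item\label{g:exist} For every prime $p$ there is an abelian variety of type $G_2$ over a finitely generated field of characteristic $p$.
\end{enumerate}
\end{theorem}

Thus Tankeev's theorem on generation by divisors holds over all finitely generated fields precisely for the primes $g\neq7$.

To prove \ref{g:tate} we lift the product of $A$ and a supersingular elliptic curve to characteristic zero, and attach a K3 surface to the lift by triality. We then apply the algebraicity of the Kuga--Satake correspondence, proved in the preprint \cite{OAI-KS} and stated as Theorem~\ref{thm:KS} below. That preprint is used only for Theorem~\ref{thm:G2}\ref{g:tate}, and so enters Theorem~\ref{thm:main} only when $A$ is of type $G_2$. We do not use \cite{OAI-CM}.

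Monodromy of type $G_2$ in characteristic $p$ is already known to occur, from Katz's work on exponential sums \cite{Katz} and from B\"ultel's examples of larger dimension \cite{Bultel05,Bultel22}. The strategy of determining the monodromy group and then lifting endomorphisms to characteristic zero is also that of \cite{BJ}.

We do not obtain the Tate conjecture for all powers of $A$ in Theorem~\ref{thm:main}\ref{m:prime}. If $M_A=\Gm\cdot\SL_g$, then $A^2$ carries Weil classes of codimension $g$, and we do not know that these are algebraic in general.

\subsection{Outline of the paper}
Section~\ref{sec:monodromy} relates $M_A$ to the Newton slopes of the specializations of $A$. In Section~\ref{sec:prime} we show that only type $G_2$ gives exceptional classes in prime dimension, and we prove Theorem~\ref{thm:G2}\ref{g:props}. Section~\ref{sec:criteria} proves cases \ref{m:slopes}--\ref{m:spec} of Theorem~\ref{thm:main}. In Section~\ref{sec:algebraic} we prove Theorem~\ref{thm:G2}\ref{g:tate}, which completes the proof of Theorem~\ref{thm:main}. The sevenfolds are constructed in Section~\ref{sec:existence}.

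\subsection{Notation and conventions}\label{sec:notation}
We call $M=M_A$ the \emph{monodromy group} of $A$, and we put $V=V_A$. The group $M$ is unchanged by finitely generated extensions of $k$. So it is defined for an abelian variety over any field, by descent to a finitely generated subfield. We freely replace $k$ by a finite extension, and we assume that $G_k$ acts through $M$. We trivialize Tate twists.

A polarization gives a class $\theta\in\ext^2V$ and a symplectic form on $V$, which $M$ preserves up to scalars. We put $M_1=M\cap\Sp(V)$ and write $M_1^0$ for its identity component.

A \emph{model} of $A$ is an abelian scheme over a normal integral scheme $S$ of finite type over $\ZZ[1/\ell]$, whose generic fiber is the base change of $A$ to a finite extension of $k$. A \emph{specialization} is the fiber $A_s$ of a model at a closed point $s$. We identify $V_{A_s}$ with $V$, so that $M_{A_s}\subseteq M$, and we write $F_s$ for the geometric Frobenius at $s$.

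\section{Monodromy groups and Newton slopes}\label{sec:monodromy}

\subsection{Tate classes as invariants}
We use the theorems of Tate, Zarhin, Mori, and Faltings \cite{Tate66,Zarhin14,Faltings} in the following form. The group $M$ is reductive, the Tate classes of degree $2$ are spanned by divisors, and
\begin{equation}\label{eq:hom}
\Hom_{M_{A\times A'}}(V_{A'},V_A)=\Hom(A_{\kb},A'_{\kb})\otimes\Qlb
\end{equation}
for all abelian varieties $A,A'$ over $k$.

The element $F_s$ is semisimple, and a monomial in its eigenvalues can be a root of unity only if it has total degree zero. Hence $M_{A_s}$, and therefore $M$, contains the homotheties. It follows that
\[
M=\Gm\cdot M_1^0,\qquad M_1=\{\pm1\}\cdot M_1^0,
\]
and that the $\Qlb$-span of the Tate classes is $(\ext V)^{M_1}$. So $A$ has no exceptional classes if and only if this algebra is generated in degree $2$.

Suppose that $A$ is geometrically simple. Let $Z$ be the center of the division algebra $\End^0(A_{\kb})$, let $e=[Z:\QQ]$, and let $d^2=[\End^0(A_{\kb}):Z]$. By Albert's classification, either $Z$ is a CM field, or $Z$ is totally real and $d\le2$. By \eqref{eq:hom},
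\begin{equation}\label{eq:isotypic}
V=\bigoplus_{\tau\colon Z\to\Qlb}V_\tau,\qquad V_\tau\cong W_\tau^{\oplus d},\qquad edm=2g,
\end{equation}
where the $W_\tau$ are pairwise non-isomorphic irreducible $M_1^0$-modules of the same dimension $m$, and $W_\tau^*\cong W_{\bar\tau}$. The traces of the endomorphisms $zF_s^j$, for $z\in Z$ and $j\geq0$, are rational. Consequently there is a polynomial $P_s\in Z[X]$ such that
\begin{equation}\label{eq:rational}
\det(X-F_s\mid V_\tau)=\tau(P_s)\quad\text{for all }\tau .
\end{equation}

\subsection{Newton cocharacters}
The following construction goes back to Serre \cite{Serre}; see also \cite{Pink}. Let $s$ have residue field $\FF_q$, and let $v$ be a valuation of $\overline{\QQ}\subseteq\Qlb$ with $v(q)=1$. Choose a maximal torus $T\subseteq M$ containing $F_s$. The weights of $V$ generate $X^*(T)$, so the formula
\[
\langle\chi,\nu_{s,v}\rangle=v(\chi(F_s))
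\]
defines a rational cocharacter $\nu_{s,v}$ of $T$. Its weights on $V$ are the slopes of $A_s$, and as a multiset they do not depend on $v$. We will repeatedly use that
\begin{equation}\label{eq:NP}
\text{each slope lies in $[0,1]$, and its denominator divides its multiplicity.}
\end{equation}
In particular, a slope of multiplicity at most $2$ lies in $\{0,\frac12,1\}$.

\begin{lemma}\label{lem:newton}
Let $f_1,\dots,f_r$ be nontrivial quotient maps of $M$ which kill the homotheties. Every dense open subset of $S$ contains a closed point $s$ such that, for each $i$, there is a valuation $v$ with $f_i\circ\nu_{s,v}\ne0$.
\end{lemma}

\begin{proof}
Suppose that $f_i\circ\nu_{s,v}=0$ for all $v$, and let $\chi$ be a character of $f_i(T)$. Then $\chi(f_i(F_s))$ is a monomial of total degree zero in the eigenvalues of $F_s$, and it has absolute value $1$ at every place. It is therefore a root of unity, of degree at most $(2g)!$. Hence $f_i(F_s)^N=1$ for an integer $N\geq1$ depending only on $g$. Each equation $f_i(x)^N=1$ defines a proper closed conjugation-invariant subset of the irreducible variety $M$. By the Chebotarev density theorem some $F_s$ avoids all of them.
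\end{proof}

\subsection{Relations among the weights}
Suppose that $K=\End^0(A_{\kb})$ is a CM field of degree $2g$, with embeddings $\tau_1,\bar\tau_1,\dots,\tau_g,\bar\tau_g$. Then $M_1^0$ is a torus with $2g$ distinct weights $\pm\chi_1,\dots,\pm\chi_g$. Put
\[
R=\Big\{u\in\QQ^g:\sum u_i\chi_i=0\Big\}.
\]
Identify $\tau_i$ and $\bar\tau_i$ with the vectors $e_i$ and $-e_i$. The Galois group $G$ of the Galois closure of $K$ then acts on $\QQ^g$ by signed permutations, transitively on the $\pm e_i$. Over finite fields the next lemma is the criterion used in \cite{Tankeev} and \cite[Theorem~4.4]{AFV}.

\begin{lemma}\label{lem:relations}
The space $R$ is $G$-stable, and contains no vector $e_i$ and no vector $e_i\pm e_j$ with $i\neq j$. The variety $A$ has an exceptional class if and only if $R$ contains a nonzero vector with entries in $\{0,\pm1\}$ whose support has even size.
\end{lemma}

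\begin{proof}
By \eqref{eq:rational}, $F_s$ acts on $V_\tau$ by $\tau(\pi_s)$ for some $\pi_s\in K$. By Chebotarev, $u\in\ZZ^g$ lies in $R$ if and only if $\prod_i(\tau_i(\pi_s)/\bar\tau_i(\pi_s))^{u_i}=1$ for all $s$. This condition is $G$-stable. The second assertion says that the weights are distinct.

The algebra $(\ext V)^{M_1}$ is spanned by the exterior monomials in a basis of weight vectors which have even degree and weight zero. Such a monomial is a product of invariants of degree $2$ exactly when its weights occur in opposite pairs. This gives the last assertion.
\end{proof}

\section{Exceptional classes in prime dimension}\label{sec:prime}

We need two classification results. Let $g$ be an odd prime.
\begin{enumerate}[label=(\Alph*)]
\item\label{c:gabber} (Gabber \cite[Theorem~1.6]{Katz}.) A connected semisimple irreducible subgroup of $\SL_g$ is $\SL_g$, or $\SO_g$, or $\mathrm{PGL}_2$ acting by $\Sym^{g-1}$, or $G_2$ with $g=7$. The last three are orthogonal and have trivial center.
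\item\label{c:ggs} (Goldstein--Guralnick--Stong \cite[Corollary~1.4]{GGS}.) A connected almost simple irreducible subgroup of $\Sp_{2g}$ is $\Sp_{2g}$, or $\SL_2$ acting by $\Sym^{2g-1}$, or $\Sp_6$ acting by its third fundamental representation with $g=7$.
\end{enumerate}
The following standard consequence of Kostant's theorem deals with the last of these groups.

\begin{lemma}\label{lem:C3}
Let $V$ be the third fundamental representation of $\Sp_6$. Then $(\ext V)^{\Sp_6}$ is generated by the symplectic form $\theta$.
\end{lemma}

\begin{proof}
Grade the Lie algebra $\mathfrak f$ of type $F_4$ by the coroot of its highest root $\alpha$. Then $\mathfrak f_0=\mathfrak{sp}_6\oplus\langle\alpha^\vee\rangle$ and $\mathfrak f_1\cong V^*$, and $\mathfrak n=\mathfrak f_1\oplus\mathfrak f_2$ is a Heisenberg algebra. Hence
\[
H^j(\mathfrak n)=\ext^jV\big/\big(\theta\wedge\ext^{j-2}V\big)\qquad(j\le7).
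\]
By \cite{Kostant}, the highest weight $\mu$ of each $\mathfrak f_0$-constituent of $H^j(\mathfrak n)$ satisfies $|\mu+\rho|=|\rho|$, where $\rho$ is half the sum of the positive roots. An $\mathfrak{sp}_6$-invariant line in the displayed space has weight $-j\alpha/2$. This forces $j=0$ or $j=2\langle\rho,\alpha^\vee\rangle=16$. So there are no primitive invariants of positive degree, and the Lefschetz decomposition gives the claim.
\end{proof}

\begin{lemma}\label{lem:G2slopes}
Let $x\geq y\geq0$ and $t\geq0$ be rational numbers with $x>0$. Suppose that the fourteen numbers $\frac12\pm t+b$, where $b$ runs through the multiset $\{0,\pm x,\pm y,\pm(x+y)\}$, satisfy \eqref{eq:NP}. Then $t=0$.
\end{lemma}

\begin{proof}
Suppose that $t>0$. The largest slope exceeds $\frac12$ and has multiplicity at most $2$, so $t+x+y=\frac12$. The slope $\frac12+t$ therefore lies strictly between $\frac12$ and $1$, and its multiplicity $a$ is at least $3$. Note that $a$ is the number of $b$ equal to $0$ or $2t$.

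If $x>y>0$ then $a\le2$, which is impossible. If $x=y$ then $a\geq3$ forces $x=2t$. Then $t=\frac1{10}$, and the slope $\frac35$ has multiplicity $3$, contrary to \eqref{eq:NP}.

Finally let $y=0$. If $x=2t$, then $t=\frac16$ and the slope $\frac23$ has multiplicity $5$, contrary to \eqref{eq:NP}. If $x\neq2t$, then $a=3$. This gives $t=\frac16$ and $x=\frac13=2t$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:prime}
A geometrically simple abelian variety $A/k$ of prime dimension $g$ which is not of type $G_2$ has no exceptional classes.
\end{proposition}

\begin{proof}
This is clear for $g=2$, so let $g$ be odd. In \eqref{eq:isotypic} we have $m\in\{1,2,g,2g\}$.

\medskip\noindent\textbf{Case 1:} $m=1$.
Here $M_1^0$ is a torus. If $Z$ were totally real, each $W_\tau$ would be self-dual, hence trivial. Then $e=1$ and $d=2g>2$, which is impossible. So $Z$ is a CM field and $e\in\{2,2g\}$.

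If $e=2$, the invariants are $\bigoplus_a\ext^aV_\tau\otimes\ext^aV_{\bar\tau}$, and these are generated in degree $2$. If $e=2g$ we follow Tankeev. The group $G$ contains an element of order $g$. After changing the signs of some $e_i$, this element permutes them cyclically. So $R$ is zero, the line spanned by $(1,\dots,1)$, the hyperplane orthogonal to this line, or $\QQ^g$. Lemma~\ref{lem:relations} excludes the last two and, since $g$ is odd, shows that there are no exceptional classes.

\medskip\noindent\textbf{Case 2:} $m=2$.
Since $ed=g$ is odd, $Z$ is totally real, $d=1$, and $e=g$. The group $M_1^0\subseteq\prod_\tau\SL(W_\tau)$ surjects onto each factor. The $W_\tau$ are pairwise non-isomorphic, and all automorphisms of $\mathfrak{sl}_2$ are inner. By Goursat's lemma $M_1^0$ is the whole product, whose invariants are generated by the lines $\ext^2W_\tau$.

\medskip\noindent\textbf{Case 3:} $m=2g$ and $M_1^0$ is almost simple.
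We apply \ref{c:ggs}. The invariants of $\Sp_{2g}$ are generated by $\theta$, and so are those of $\Sp_6$ by Lemma~\ref{lem:C3}. For $\SL_2$, Lemma~\ref{lem:newton} gives a specialization with $2g\geq6$ distinct slopes, contrary to \eqref{eq:NP}.

\medskip\noindent\textbf{Case 4:} $m=g$, or $m=2g$ and $M_1^0$ is not almost simple.
If $m=g$, an irreducible submodule $W\subseteq V$ has odd dimension and is therefore isotropic. So $V\cong W\oplus W^*$, and we let $\Gamma\subseteq\SL(W)$ be the derived group of $M$. If $m=2g$, then $M_1^0$ is semisimple and $V$ is a tensor product. Thus $V=W\otimes U$ with $\dim U=2$, and $M_1^0=\Gamma\cdot\SL(U)$ with $\Gamma\subseteq\SO(W)$. In both situations $\Gamma$ is one of the groups in \ref{c:gabber}.

If $\Gamma$ is $\SL_g$ or $\SO_g$, then $M_1$ contains $\mathrm O_g=\SO_g\times\{\pm1\}$, acting on $V\cong W\oplus W$. The $\mathrm O_g$-modules $\ext^aW$, for $0\le a\le g$, are irreducible, self-dual, and pairwise non-isomorphic. So the invariants in $\ext^{2r}V$ are the multiples of $\theta^r$.

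Otherwise we can write $V=W\otimes U$ and $M=\Gamma\times M'$, with $\Gm\subseteq M'\subseteq\GL(U)$. Suppose that $\Gamma=\mathrm{PGL}_2$ and $g\geq5$. By Lemma~\ref{lem:newton} some $\nu_{s,v}$ has nonzero component in $\Gamma$. It has at least five distinct weights on $V$, all of multiplicity at most $2$. This contradicts \eqref{eq:NP}.

There remains $\Gamma=G_2$. Since $A$ is not of type $G_2$, we have $M'\neq\Gm$. The weights of $\nu_{s,v}$ on $U$ have the form $\frac12\pm t$ with $t\geq0$. Its weights on $W$ have the form $0,\pm x,\pm y,\pm(x+y)$ with $x\geq y\geq0$. Apply Lemma~\ref{lem:newton} to the quotients $\Gamma$ and $M'/\Gm$. We find a single point $s$ with one valuation for which $x>0$ and another for which $t>0$. By Lemma~\ref{lem:G2slopes} the first has $t=0$, so $\frac12$ is a slope of $A_s$. By the same lemma the second has $x=y=0$, so $\frac12$ is not a slope of $A_s$. This is a contradiction.
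\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G2}\ref{g:props}]
Write $V=W\oplus W$. By \eqref{eq:hom}, $D=\End^0(A_{\kb})$ is a quaternion algebra over $\QQ$. It is a division algebra because $g$ is odd. For each prime $\ell'$ invertible in $k$, the algebra $D\otimes\QQ_{\ell'}$ acts on a space of dimension $14$, so it is split. Hence $k$ has characteristic $p>0$, and $D$ is ramified exactly at $p$ and $\infty$.

The rank of $M$ is the dimension of the Zariski closure of the set of characteristic polynomials of the $F_s$, so it is independent of $\ell$. For any other prime $\ell'\neq p$, the group $M_1^0$ therefore has rank $2$, and by \eqref{eq:isotypic} it has a faithful self-dual irreducible representation of dimension $7$. By \ref{c:gabber} it is $G_2$. This proves the independence of $\ell$ claimed in Section~\ref{sec:introG2}.

The Newton polygon is constant on a dense open subset of $S$. Choose $s$ in this subset, and $v$, such that $x>0$ in the notation above. Here $t=0$. The division algebra $D_p=D\otimes\QQ_p$ acts up to isogeny on each isoclinic part of the $p$-divisible group of $A_s$. In particular the slopes $0$ and $1$ have multiplicity divisible by $4$. If $y>0$, the largest slope has multiplicity $2$ and so equals $1$, which is impossible. So $y=0$, and the largest slope has multiplicity $4$ and equals $\frac34$ or $1$. If it were $\frac34$, then $D_p$ would embed in a central division algebra of degree $4$ over $\QQ_p$. That algebra would be a tensor product of two quaternion algebras, although its Brauer class has order $4$. Hence $x=\frac12$, which gives the stated slopes.

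Finally, $\ext^2W=W\oplus\mathfrak g_2$, while $\ext^3W\cong\ext^4W$ is a sum of irreducible representations of dimensions $1$, $7$, and $27$. So the invariants in $\ext^2(W\oplus W)$ have dimension $1$, and those in $\ext^4(W\oplus W)$ have dimension $1+1+2+1+1=6$.
\end{proof}

\section{Criteria involving a single specialization}\label{sec:criteria}

We use the following observation twice. Let $V=L_1\oplus\dots\oplus L_g$ be an orthogonal sum of symplectic planes, and write $\theta=\sum\theta_i$ with $\theta_i\in\ext^2L_i$. Partition $\{1,\dots,g\}$ into blocks $I$. Since $\theta_i^2=0$, a polynomial in the $\theta_i$ which is symmetric within each block is a polynomial in the sums $\theta_I=\sum_{i\in I}\theta_i$.

\subsection{Newton polygons and reflections}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{m:slopes}]
Let $B=A_s$, and put $V_{[\tau]}=V_\tau+V_{\bar\tau}$. These spaces give an $M$-stable orthogonal decomposition of $V$.

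\medskip\noindent\textbf{Step 1:} \emph{for each $\tau$, the group $M_1$ contains an involution whose $(-1)$-eigenspace is a plane in $V_{[\tau]}$.}
Let $z$ be the cocharacter of homotheties. Let $c$ be an odd integer which clears the denominators of the slopes other than $\frac12$. Then $c(2\nu_{s,v}-z)$ is an integral cocharacter of $M_1$. Its weights are $0$ on the part of slope $\frac12$, and odd elsewhere. Up to sign, its value at $-1$ is an involution whose $(-1)$-eigenspace is a symplectic plane. This plane lies in a single $V_{[\tau]}$. By \eqref{eq:rational}, replacing $v$ by $v\circ\sigma^{-1}$, for $\sigma\in\Gal(\overline{\QQ}/\QQ)$, replaces $\tau$ by $\sigma\tau$. So every $\tau$ occurs.

\medskip
Identify $\Qlb$ with $\CC$. Choose a maximal compact subgroup $N=\{\pm1\}\cdot N^0$ of $M_1$, and a maximal compact subgroup of $\Sp(V)$ containing it. This makes $V$ a positive definite quaternionic Hermitian space of dimension $g$, on which $N$ acts by isometries. Each $V_{[\tau]}$ is a quaternionic subspace. For a quaternionic line $L$, let $r_L$ act by $-1$ on $L$ and by $1$ on $L^\perp$.

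Fix $\tau$. Conjugating the involution of Step~1 into $N$, we find a line $L_0\subseteq V_{[\tau]}$ with $r_{L_0}\in N$. The irreducible quaternionic summands of $V_{[\tau]}$ are isomorphic representations of $N$: either each is $W_\tau$, or each is $W_\tau\oplus W_\tau^*$. Since the $(-1)$-eigenspace of $r_{L_0}$ is a single line, there is only one summand. Hence the orbit $\cL=N^0L_0$ spans $V_{[\tau]}$. It is a connected real analytic manifold, and $r_L\in N$ for all $L\in\cL$.

\medskip\noindent\textbf{Step 2:} \emph{let $L,L'\in\cL$ be distinct and not orthogonal, and put $L''=L^\perp\cap(L+L')$. Then some element of $N^0$ interchanges $L$ and $L''$ and acts trivially on $(L+L')^\perp$.}
Choose unit vectors $x\in L$ and $x''\in L''$ such that $x\cos\varphi+x''\sin\varphi$ spans $L'$, with $0<\varphi<\pi/2$. In the basis $x,x''$, the element $r_{L'}r_L$ is the rotation through $2\varphi$. If $\varphi/\pi$ is irrational, then $N^0$ contains all these rotations, and we take the one through $\pi/2$. In general, $\cos^2\varphi$ is a nonconstant real analytic function of $L'\in\cL$, so it is nonconstant on every open ball. Thus $L'$ is a limit of lines for which $\varphi/\pi$ is irrational. The claim follows from the compactness of $N^0$.

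\medskip\noindent\textbf{Step 3:} \emph{the invariants.}
By Step~2, for $L,L'\in\cL$ the orthogonal projection of $L'$ to $L^\perp$ is zero or belongs to $\cL$. The Gram--Schmidt process therefore gives an orthogonal decomposition $V_{[\tau]}=L_1\oplus\dots\oplus L_b$ with $L_i\in\cL$.

Let $i\neq j$. By analyticity some line in $\cL$ is orthogonal to neither $L_i$ nor $L_j$. Projecting away its other components gives a line of $\cL$ in $L_i\oplus L_j$ distinct from $L_i$ and $L_j$. By Step~2, an element of $N$ interchanges $L_i$ and $L_j$ and acts trivially on their orthogonal complement in $V$.

Do this for every $\tau$. An invariant of $M_1$ in $\ext V$ is fixed by all the $r_{L_i}$, so it is a polynomial in the $\theta_i$. It is symmetric in the $\theta_i$ belonging to each $V_{[\tau]}$. Hence it is a polynomial in the components of $\theta$ in the spaces $\ext^2V_{[\tau]}$, and these components are $M_1$-invariant.
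\end{proof}

\subsection{Passing to the generic fiber}
A specialization usually has more divisors than $A$, so the next argument has to descend them.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{m:spec}]
Let $B$ be the given specialization, with relation space $R$. Choose a maximal torus $T\subseteq M_1^0$ containing $T_B=(M_B)_1^0$. The weights of $T_B$ on $V$ are distinct, so they are in bijection with the weights $\pm\chi_i$ of $T$. Let $L_i$ be the sum of the weight spaces of $\chi_i$ and $-\chi_i$. Identify $X^*(T_B)\otimes\QQ=\QQ^g/R$ with $R^\perp$. The group $G$ acts isometrically on $R^\perp$ and transitively on the weights, so these all have the same nonzero length.

We claim that four weights $a,b,c,d$ of $T$ with sum zero form two opposite pairs. Suppose that no two are opposite. If they are distinct, Lemma~\ref{lem:relations} gives an exceptional class on $B$. If, say, $a=b$, then $2a=-c-d$ in $R^\perp$, and equality in the triangle inequality forces $a=-c$. Both conclusions are impossible, which proves the claim.

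Let $\alpha$ be a root of $M_1^0$, and write $\alpha=\chi-\chi'$ as a difference of weights. By the claim, the only pairs of weights with difference $\alpha$ are $(\chi,\chi')$ and $(-\chi',-\chi)$. So the reflection $s_\alpha$ interchanges $\chi$ and $\chi'$, and fixes every weight other than $\pm\chi,\pm\chi'$. Let $\chi=\pm\chi_i$ and $\chi'=\pm\chi_j$, where $i=j$ is allowed. The root group of $\alpha$ preserves $L_i+L_j$ and acts trivially on the other planes. A representative of $s_\alpha$ interchanges $\theta_i$ and $\theta_j$ and fixes the other $\theta_h$.

Join $i$ to $j$ whenever they arise in this way from a root. For each connected component $I$ of the resulting graph, $M_1$ preserves $\bigoplus_{i\in I}L_i$ and so fixes $\theta_I$. A Tate class of $A$ is a Tate class of $B$, so it is a polynomial in the $\theta_i$. It is symmetric within each $I$, so it is a polynomial in the $\theta_I$.
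\end{proof}

\subsection{Galois groups which are transitive on pairs}
Theorem~\ref{thm:main}\ref{m:pairs} follows from \ref{m:spec} and the next proposition. The matrix in its proof, and the device of reducing it modulo $2$, are familiar from the theory of equiangular lines \cite{LS}.

\begin{proposition}\label{prop:pairs}
Let $B/\FF_q$ satisfy $(\star)$, and suppose that $G_B^+$ is transitive on $2$-element subsets. If $g$ is odd, then $R$ is zero or is spanned by a vector with all entries $\pm1$. If $g$ is even and $n(B)$ is odd, then $R=0$. In both cases $B$ has no exceptional classes.
\end{proposition}

\begin{proof}
The last assertion follows from the others by Lemma~\ref{lem:relations}. Suppose that $R\neq0$. The orthogonal projector $P$ onto $R$ is a rational symmetric matrix. It commutes with $G$ and is not scalar. By transitivity its diagonal entries have a common value $a$, and its other entries are $\pm b$ for some $b\neq0$. The matrix
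\[
C=(P-aI_g)/b
\]
commutes with $G$, has zero diagonal, and has all other entries $\pm1$. Its eigenspaces are $R$ and $R^\perp$. Its two eigenvalues are rational, hence integers.

Let $g$ be odd. Modulo $2$ the characteristic polynomial of $C$ is $X(X+1)^{g-1}$, so one of the eigenspaces is a line. This line is $G$-stable, so it is spanned by a vector with all entries $\pm1$. It cannot be $R^\perp$, since $R$ would then contain one of $e_1\pm e_2$. So it is $R$.

Now let $g$ be even and $n(B)$ odd. Let $G_v\subseteq G$ be a decomposition group at the characteristic $p$ of $\FF_q$. Its orbits on the $\pm e_i$ correspond to the $p$-adic places of $K=\End^0(B)$, and the slope is constant on each orbit. The product of this slope and the size of the orbit is an integer, because modulo $\ZZ$ it is the local invariant of $\End^0(B)$. So orbits of slope $\frac12$ have even size.

Let $I$ be the set of $i$ for which $e_i$ and $-e_i$ lie in the same orbit. Such an orbit has slope $\frac12$. The other orbits come in opposite pairs, and each pair contributes an even number to $n(B)$. Hence $|I|$ is odd, and so is $g-|I|$. Choose one orbit from each opposite pair, and let $u$ be the sum of all their elements. Then $u$ is $G_v$-invariant, with entries $0$ on $I$ and $\pm1$ elsewhere. For $i\in I$, the $i$th entry of $Cu$ is a sum of $g-|I|$ signs, so it is odd. But $Cu$ is $G_v$-invariant, and every $G_v$-invariant vector vanishes on $I$. This is a contradiction.
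\end{proof}

\begin{remark}\label{rem:sharp}
Let $g\geq4$ and $0\le n<g$ both be even, and let $p$ be prime. The usual construction of Weil classes shows that the conclusion then fails, even for $G_B^+=S_g$. By weak approximation, choose a totally real field $F$ of degree $g$ and group $S_g$, having $g-n$ places of degree $1$ above $p$ and, if $n>0$, one of degree $n$. Let $F_0$ be an imaginary quadratic field in which $p=\mathfrak p\bar{\mathfrak p}$ splits. As in \cite[Section~6]{AFV}, choose a Weil number in $FF_0$ with the following slopes above $\mathfrak p$: slope $0$ at half of the places of degree $1$, slope $1$ at the other half, and slope $\frac12$ at the remaining place. The space $R^\perp$ is spanned by the $G$-translates of the vector of slopes minus $\frac12$. This vector is nonzero and has sum zero, so $R$ is spanned by $(1,\dots,1)$. All the local invariants vanish. The corresponding $B$ therefore satisfies $(\star)$, has $n(B)=n$, and has exceptional classes.
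\end{remark}

\section{The proof of Theorem~\ref{thm:G2}\ref{g:tate}}\label{sec:algebraic}

Let $A$ be of type $G_2$, and let $E/\overline{\FF}_p$ be a supersingular elliptic curve. Identify $\End^0(A_{\kb})$ with $D=\End^0(E)$. Fix polarizations $\lambda_A$ and $\lambda_E$. Both induce the canonical involution on $D$, which is its only positive involution. We equip $B_0=A_{\kb}\times E_{\kb}$ with the diagonal action of $D$ and the polarization $\lambda_c=\lambda_A\times c\lambda_E$, where $c$ is a positive integer to be chosen.

\subsection{Lifting to characteristic zero}

\begin{lemma}\label{lem:lift}
For every $c$, the abelian variety $B_0$, its $D$-action, and $\lambda_c$ lift up to isogeny to an abelian scheme $\cB$ over a complete discrete valuation ring $\OO$ of characteristic zero with residue field $\kb$.
\end{lemma}

\begin{proof}
By the Serre--Tate theorem and Grothendieck's existence theorem, it suffices to lift $B_0[p^\infty]$ with its $D_p$-action and polarization in the isogeny category. The product of the \'etale and multiplicative parts lifts canonically. By Theorem~\ref{thm:G2}\ref{g:props}, the remaining factor is isogenous to $E[p^\infty]^4$. By the Skolem--Noether theorem we may assume that $D_p$ acts diagonally, with centralizer $\Mat_4(\QQ_p)$. This polarized factor is then $E[p^\infty]\otimes L$, for a nondegenerate quadratic space $L$ of dimension $4$ over $\QQ_p$.

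We claim that $L$ is an orthogonal sum of two anisotropic planes. This is clear if $L$ is anisotropic. Otherwise write $L=\langle a\rangle\perp L'$ with $L'$ isotropic. Choose a nonsquare $\delta$ for which $\delta\det L$ is also a nonsquare. Since $L'$ represents every scalar, $L$ contains the plane $\langle a,-a\delta\rangle$. This plane and its complement are anisotropic.

So it suffices to lift $X=E[p^\infty]\otimes F$, where $F/\QQ_p$ is a quadratic field carrying a multiple of its norm form. The algebra $D_p\otimes F\cong\Mat_2(F)$ acts on $X$. The involution defined by the polarization $\lambda$ preserves this algebra and induces conjugation on $F$. Up to isogeny $X=Y^2$, where $Y$ has dimension $1$ and height $2$ and carries an action of the integers of $F$. Let $\cY$ be its Lubin--Tate lift.

The dual of $\cY$, with the conjugate action of $F$, is again a Lubin--Tate group, and so is isomorphic to $\cY$. By Skolem--Noether there is a quasi-isogeny $\mu\colon\cY^2\to(\cY^2)^\vee$ which is $\Mat_2(F)$-linear, when the target carries the dual action composed with the involution. On the special fiber $\mu^{-1}\lambda$ centralizes $\Mat_2(F)$ in $\End^0(X)=\Mat_2(D_p)$. It therefore lies in $F$, so $\lambda$ lifts.
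\end{proof}

Since $\kb$ is countable, we may identify an algebraic closure of $\operatorname{Frac}\OO$ with $\CC$. Put $H=H^1(\cB_\CC,\QQ)$, and let $\cG$ be the identity component of the centralizer of $D$ in $\Sp(H)$. It is a $\QQ$-form of $\SO_8$, and $\cG_\RR=\SO^*(8)$.

\subsection{Triality}
Let $Q$ be a rational quadratic space of signature $(2,6)$. An oriented positive plane $P\subseteq Q_\RR$ defines a Hodge structure of K3 type on $Q$. It also defines a homomorphism $h_P\colon\CC^\times=C^+(P)^\times\to\GSpin(Q)(\RR)$, where $C^+$ denotes the even Clifford algebra.

\begin{lemma}\label{lem:triality}
For a suitable $c$ there are $Q$ and $P$ as above, and an isogeny $\GSpin(Q)\to\Gm\cdot\cG$ which is the identity on scalars and carries $h_P$ to the Hodge structure $h$ of $H$.
\end{lemma}

\begin{proof}
For each prime $\ell'\ne p$ we have
\[
H\otimes\QQ_{\ell'}=H^1(E,\QQ_{\ell'})\otimes\big(W_{\ell'}\perp\langle c\rangle\big),\qquad \cG_{\QQ_{\ell'}}=\SO\big(W_{\ell'}\perp\langle c\rangle\big),
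\]
where the $7$-dimensional quadratic space $W_{\ell'}$ comes from $A$ and is independent of $c$. As $A$ is of type $G_2$ at $\ell'$, the group $\SO(W_{\ell'})$ contains a $\QQ_{\ell'}$-form of $G_2$. Every such form is split, so $W_{\ell'}$ has Witt index $3$. Hence $\cG$ is split at $\ell'$ as soon as $c\det W_{\ell'}$ is a square.

First apply Lemma~\ref{lem:lift} with $c=1$. The polarization defines an orthogonal involution on $\End_D(H)\cong\Mat_4(D)$. Its discriminant is the square class of the reduced norm of a skew unit \cite[\S7]{KMRT}. Since $D$ is definite, this class contains a positive integer $\delta$. In each $\QQ_{\ell'}$ it is the class of $\det W_{\ell'}$. Now apply Lemma~\ref{lem:lift} again, with $c=\delta$. The new group $\cG$ is split at every prime $\ell'\neq p$. By Chebotarev it is of inner type.

The simply connected cover $\widetilde\cG$ has three irreducible representations of dimension $8$ over $\overline\QQ$. For each, the obstruction to being defined over $\QQ$ is a class in $\operatorname{Br}(\QQ)$, compatible with extension of scalars \cite{Tits}. These classes vanish at every $\ell'\neq p$. Since $\mathfrak{so}^*(8)\cong\mathfrak{so}(2,6)$, one of the three representations is defined over $\RR$, with an invariant form of signature $(2,6)$. Its obstruction vanishes at all places except possibly $p$, so it is zero. This gives $Q$, with $\widetilde\cG=\Spin(Q)$.

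The representation $H_\CC$ is twice an irreducible representation of dimension $8$. The latter is not defined over $\RR$, as $D$ is definite, so it is a half-spin representation. Hence the action on $H$ extends to $\GSpin(Q)$, with scalars acting as scalars.

The centralizer of $h(i)$ is a maximal compact subgroup $\mathrm U(4)$ of $\cG(\RR)$, whose center is $h(\mathrm U(1))$. It corresponds to the stabilizer of a positive plane $P\subseteq Q_\RR$, and its center is the image of $\Spin(P)$. So $h_P(i)$ maps to an element of $h(\mathrm U(1))$ with square $-1$, that is, to $\pm h(i)$. We choose the orientation of $P$ which gives the positive sign.
\end{proof}

\subsection{The Kuga--Satake class}
Let $J$ be the Kuga--Satake variety of $Q$; see \cite{vG}. Thus $H^1(J,\QQ)=C^+(Q)$, with Hodge structure given by left multiplication by $h_P$. For an anisotropic $v_0\in Q$, the maps $x\mapsto vxv_0$ and a polarization give a $\Spin(Q)$-equivariant embedding of Hodge structures
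\[
\kappa\colon Q\hookrightarrow\End(C^+(Q))\cong H^1(J,\QQ)^{\otimes2}\subseteq H^2(J\times J,\QQ).
\]
The same construction applies to the transcendental part $Q^{\rm tr}\subseteq H^2(X,\QQ)$ of a projective K3 surface $X$, and gives $J^{\rm tr}$ and $\kappa^{\rm tr}$.

\begin{theorem}[\cite{OAI-KS}]\label{thm:KS}
For every projective complex K3 surface $X$, the embedding $\kappa^{\rm tr}$ is induced by an algebraic cycle with rational coefficients on $X\times J^{\rm tr}\times J^{\rm tr}$.
\end{theorem}

\begin{lemma}\label{lem:xi}
Let $\omega\in Q\otimes Q$ be the inverse of the quadratic form. Then $\xi=(\kappa\otimes\kappa)(\omega)\in H^4(J^4,\QQ)$ is algebraic.
\end{lemma}

\begin{proof}
By the Hasse--Minkowski theorem $Q$ embeds in the rational K3 lattice. By the surjectivity of the period map it is a sub-Hodge structure of $H^2(X,\QQ)$ for a K3 surface $X$. Its complement consists of Hodge classes and has signature $(1,13)$, so $X$ is projective. Write $Q=Q^{\rm tr}\perp Q'$, and correspondingly $\omega=\omega^{\rm tr}+\omega'$. Changing $v_0$ or the polarization changes $\kappa$ by an element of $\End^0(J)$ acting on one factor, so we may take $v_0\in Q^{\rm tr}$.

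The left $C^+(Q^{\rm tr})$-module $C^+(Q)$ is free. A basis consists of the even monomials in an orthogonal basis of $Q'$, together with the odd monomials multiplied by $v_0$. Each of these commutes with $v_0$ up to sign. So $J$ is isogenous to a power of $J^{\rm tr}$, and $\kappa|_{Q^{\rm tr}}$ is block diagonal with blocks $\pm\kappa^{\rm tr}$. It is therefore algebraic, by Theorem~\ref{thm:KS}.

The class $\omega^{\rm tr}$ is algebraic, since it differs from the diagonal of $X$ by products of divisors. So its image under $\kappa\otimes\kappa$ is algebraic. The image of $\omega'$ is algebraic because $\kappa(Q')$ consists of divisor classes, by the Lefschetz $(1,1)$ theorem.
\end{proof}

\begin{lemma}\label{lem:J0}
After a finite extension of $\OO$, the variety $J$ has good reduction $J_0$. The monodromy group of $B_0\times J_0$ is a subgroup $\Gm\times G_2$ of $\GSpin(Q)_{\Qlb}$, and projects isomorphically onto $M_A$.
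\end{lemma}

\begin{proof}
We may assume that $J$ is defined over $\operatorname{Frac}\OO$. By Lemma~\ref{lem:triality}, the Mumford--Tate group of $\cB_\CC\times J$ lies in $\GSpin(Q)$. By Deligne's theorem \cite{Deligne}, so does its monodromy group. Inertia acts trivially on $H\otimes\QQ_\ell$, and $\GSpin(Q)$ acts on $H$ with finite kernel. So inertia acts on $V_J$ through a finite group, and $J$ has potentially good reduction by the N\'eron--Ogg--Shafarevich criterion.

Descend the two abelian schemes to a finitely generated normal subring of $\OO$. This shows that the monodromy group of $B_0\times J_0$ is contained in that of $\cB_\CC\times J$. It therefore maps with finite kernel onto $M_{B_0}\cong M_A=\Gm\times G_2$. It contains the homotheties, and $G_2$ is simply connected, so the kernel is trivial.
\end{proof}

\subsection{The invariants of \texorpdfstring{$G_2$}{G2}}
Identify $W$ with the imaginary part of the octonions $\mathbf O$ over $\Qlb$, and with its own dual. The group $G_2$ fixes the symmetric form $\beta$, the alternating form $\phi(x,y,z)=-\operatorname{Re}(xyz)$, and its Hodge dual $\psi\in\ext^4W$. By Schwarz's first fundamental theorem \cite{Schwarz}, the invariants in the tensor powers of $W$ are spanned by permutations of tensor products of $\beta$, $\phi$, and $\psi$.

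Regard $W$ as the first summand of $V=W\oplus W$. Call a tensor in $W^{\otimes2r}\subseteq H^{2r}(A_{\kb}^{2r},\Qlb)$ \emph{algebraic} if it lies in the span of the cycle classes. The tensor $\beta$ is algebraic, being an invariant of degree $2$. Algebraic tensors are stable under tensor products and permutations. They are also stable under contractions. Indeed, by \eqref{eq:hom} every invariant pairing on $V$ has the form $\int_Ax\wedge u(y)\wedge\theta^6$ with $u\in D\otimes\Qlb$.

\begin{lemma}\label{lem:psi}
The tensor $\psi$ is algebraic.
\end{lemma}

\begin{proof}
Let $\Sigma^\pm$ be the half-spin representations of $\Spin(Q)_{\Qlb}$. Every nontrivial $8$-dimensional representation of $G_2$ is $\Qlb\oplus W$. So two embeddings of $G_2$ in $\SO_8$ are conjugate in $\mathrm O_8$, and also in $\SO_8$ because the centralizer contains a reflection. The subgroup $G_2$ in Lemma~\ref{lem:J0} is therefore conjugate to the standard one. We may thus identify $Q\otimes\Qlb$, $\Sigma^+$, and $\Sigma^-$ with $\mathbf O$, equivariantly for $G_2$, so that the $\Spin(Q)$-invariant trilinear form is $\operatorname{Re}(xyz)$.

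The representation $V_J$ is a sum of half-spin representations. The vector representation occurs once in $\Sigma^+\otimes\Sigma^-$, and does not occur in $\Sigma^+\otimes\Sigma^+$ or $\Sigma^-\otimes\Sigma^-$. So there are equivariant projections $a,b$ from $V_J$ onto opposite half-spin representations such that $(a\otimes b)\circ\kappa$ is given by a nonzero multiple of the trilinear form.

Compose $a$ and $b$ with the projection $\mathbf O\to W$. By Lemma~\ref{lem:J0} and \eqref{eq:hom}, the resulting maps $V_{J_0}=V_J\to W\subseteq V$ are linear combinations of pullbacks by homomorphisms $A_{\kb}\to J_0$. The class $\xi$ specializes to an algebraic class on $J_0^4$. So its image under $a\otimes b\otimes a\otimes b$ is an algebraic tensor. We compute it using an orthonormal basis $1,e_1,\dots,e_7$ of $\mathbf O$. Up to a nonzero scalar it is
\[
\beta\otimes\beta+\sum_{i=1}^7\iota_{e_i}\phi\otimes\iota_{e_i}\phi .
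\]
Its antisymmetrization is a nonzero multiple of $\sum_i\iota_{e_i}\phi\wedge\iota_{e_i}\phi$. In a standard basis,
\[
\phi=e_{123}+e_{145}+e_{167}+e_{246}-e_{257}-e_{347}-e_{356}.
\]
Each of $i=1,2,3$ contributes $2$ to the coefficient of $e_{4567}$ in the sum, and the other indices contribute $0$. So the sum is a nonzero invariant in $\ext^4W$, that is, a nonzero multiple of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G2}\ref{g:tate}]
By Schwarz's theorem and Lemma~\ref{lem:psi}, every invariant in $W^{\otimes4}$ is algebraic. This applies to the Casimir tensor in $\mathfrak g_2\otimes\mathfrak g_2\subseteq W^{\otimes4}$. Hence the Casimir operator of $W^{\otimes3}$, viewed in $W^{\otimes6}$, is algebraic, and so is every polynomial in it. One such polynomial is the projector onto $(W^{\otimes3})^{G_2}=\Qlb\phi$, which is a nonzero multiple of $\phi\otimes\phi$.

A tensor product of copies of $\beta,\phi,\psi$ of even degree contains $\phi$ an even number of times. So all invariants in $W^{\otimes2r}$ are algebraic. Now $H^{2r}(A^n_{\kb},\Qlb)=\ext^{2r}(W^{\oplus2n})$ is a quotient of a sum of copies of $W^{\otimes2r}$. The quotient map is equivariant, and it is a linear combination of pullbacks by homomorphisms. By complete reducibility it is surjective on invariants. So every Tate class on $A^n$ is algebraic.
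\end{proof}

Together with Proposition~\ref{prop:prime}, this proves Theorem~\ref{thm:main}\ref{m:prime}.

\section{The existence of sevenfolds of type \texorpdfstring{$G_2$}{G2}}\label{sec:existence}

We now prove Theorem~\ref{thm:G2}\ref{g:exist}. The group $G_2$ is the stabilizer of an anisotropic vector in the spin representation of $\Spin_7$. We therefore reduce a family of eightfolds with group $\Spin_7$ modulo $p$, and consider the locus where a supersingular elliptic curve splits off. Such complex families are studied in \cite{vGV}. Our use of Hecke translates to bound the monodromy from below follows an idea of Chai \cite{Chai}. In this section we use Tate modules in place of cohomology, and regard monodromy groups as groups over $\QQ_\ell$.

\subsection{A family of eightfolds}
Let $E$ be a supersingular elliptic curve over a finite field of characteristic $p$ over which all its endomorphisms are defined. Put $\OO_D=\End(E)$ and $D=\End^0(E)$. Let
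\[
Q_4=\langle1,-1,1,-1\rangle,\qquad Q_7=Q_4\perp D^0,
\]
where $D^0$ is the space of pure quaternions with the negative of the reduced norm. Then $Q_7$ has signature $(2,5)$, and $C^+(Q_7)\cong\Mat_4(D)$. Let $H$ be the simple $C^+(Q_7)$-module. It has dimension $16$ and commutant isomorphic to $D$. It is a summand of the Kuga--Satake representation, so it gives a symplectic embedding of the Shimura datum of $\GSpin(Q_7)$.

Choose an $\OO_D$-stable lattice $H_\ZZ$ on which the symplectic form is integral, and a level at least $3$ prime to $p\ell$. Let $\mathcal M$ be the moduli scheme over $\ZZ_{(p)}$ of abelian eightfolds with a polarization of the resulting degree, a compatible $\OO_D$-action, and this level structure. It is of finite type. The canonical model of the Shimura variety has a finite morphism to $\mathcal M_\QQ$; see \cite[\S\S2.1--2.2]{Kisin}. Let $\cS\subseteq\mathcal M$ be the Zariski closure of its image, and let $(\cB,\lambda)$ be the universal object.

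\begin{lemma}\label{lem:hecke}
For each geometric point $y$ of $\cS$ there is an identification $T_\ell\cB_y=H_\ZZ\otimes\ZZ_\ell$, which is $\OO_D$-linear and symplectic up to a unit, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The monodromy group of $\cB_y$ lies in $\GSpin(Q_7)$.
\item For each $\gamma\in\Spin(Q_7)(\QQ_\ell)$ there are a point $y_\gamma$ of $\cS$ and an $\ell$-power quasi-isogeny $\cB_y\to\cB_{y_\gamma}$. This quasi-isogeny respects $D$ and $\lambda$, and identifies $T_\ell\cB_{y_\gamma}$ with $\gamma(H_\ZZ\otimes\ZZ_\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For complex points, (i) is Deligne's theorem \cite{Deligne}, and (ii) follows from the complex uniformization. By construction, a point of $\cS$ in characteristic $p$ is the specialization of a point in characteristic zero along a discrete valuation ring. Under specialization the Tate module is unchanged and the monodromy group can only shrink, which gives (i). The quasi-isogeny in (ii) extends over a finite extension of the valuation ring. Its target defines a point of $\mathcal M$ over that ring, which lies in $\cS$ because $\cS$ is closed.
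\end{proof}

\begin{lemma}\label{lem:point}
There is a point $y_0\in\cS(\overline\FF_p)$ such that $\cB_{y_0}$ is not supersingular and admits a nonzero $\OO_D$-linear homomorphism $f_0\colon E\to\cB_{y_0}$.
\end{lemma}

\begin{proof}
We have $C^+(Q_4)=\Mat_2(\QQ)\times\Mat_2(\QQ)$, and $C^+(Q_7)\cong H^{\oplus4}$ is free over this algebra. So $H$ is the sum of four copies of each of its two simple modules. The positive planes in $Q_4\otimes\RR$ are parametrized by the product of two upper half planes. They give the abelian varieties $E_1^4\times E_2^4$ up to isogeny, for arbitrary complex elliptic curves $E_1,E_2$.

Choose $E_1$ and $E_2$ with complex multiplication, and with ordinary and supersingular reduction at $p$ respectively. The corresponding point of $\cS$ is defined over $\overline\QQ$ and has potentially good reduction. Its reduction $y_0$ is not supersingular, and the supersingular part of $\cB_{y_0}$ is isogenous to $E^4$. By Skolem--Noether the action of $D$ on this part is conjugate to the diagonal one. This gives $f_0$.
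\end{proof}

\subsection{Proof of Theorem~\ref{thm:G2}\ref{g:exist}}
Let $\mathcal T$ be the scheme of pairs $(y,f)$, where $y$ is a point of the special fiber of $\cS$, and $f\colon E\to\cB_y$ is an $\OO_D$-linear homomorphism with $f^*\lambda=f_0^*\lambda$. Since the degree is fixed, $\mathcal T$ is of finite type over a finite field. Choose a point $(y,f)$ of $\mathcal T$, not necessarily closed, for which the monodromy group $M$ of $\cB_y$ has the largest possible dimension. By Lemma~\ref{lem:point}, $M\neq\Gm$.

Write $H\otimes\QQ_\ell=V_\ell E\otimes\Sigma$, where $\Sigma$ is the $8$-dimensional spin representation with its invariant quadratic form. Through Lemma~\ref{lem:hecke}, the map $f$ corresponds to a vector $\sigma\in\Sigma$. This vector is anisotropic because $f^*\lambda\neq0$. So its stabilizer $\Gamma$ in $\Spin(Q_7)_{\QQ_\ell}$ is a form of $G_2$, necessarily split, which acts irreducibly on $\sigma^\perp$. Since $E$ is supersingular, $M$ acts by scalars on $f(V_\ell E)$. Therefore
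\[
\Gm\subsetneq M\subseteq\Gm\times\Gamma.
\]

Let $\gamma\in\Gamma(\QQ_\ell)$. It fixes $f(T_\ell E)$ pointwise, so the composite $f_\gamma\colon E\to\cB_y\to\cB_{y_\gamma}$ is a genuine homomorphism. Hence $(y_\gamma,f_\gamma)$ is a point of $\mathcal T$. When its Tate module is identified with $H_\ZZ\otimes\ZZ_\ell$ by means of $\gamma$, its monodromy group is $\gamma^{-1}M\gamma$. Consider an irreducible component of $\mathcal T$ through this point, and pass to its normalization. We see that $\gamma^{-1}M\gamma$ is contained in the monodromy group of the generic point, for a suitable basis of the Tate module. By maximality of $\dim M$, the two groups are equal. As $\mathcal T$ has finitely many components, the groups $\gamma^{-1}M\gamma$ lie in finitely many conjugacy classes under the compact group $\GL(H_\ZZ\otimes\ZZ_\ell)$.

Since $M$ is reductive, the trace form of $\End(H\otimes\QQ_\ell)$ is nondegenerate on $\operatorname{Lie}M$. Let $\Pi$ be the orthogonal projector onto $\operatorname{Lie}M$. We have just shown that the $\Gamma(\QQ_\ell)$-orbit of $\Pi$ is bounded. On each root subgroup of $\Gamma$ the orbit map is a bounded polynomial, so it is constant. The root subgroups generate $\Gamma$, so $\Gamma$ fixes $\Pi$ and normalizes $M$. As $\Gamma$ is simple, $M=\Gm\times\Gamma$.

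The sevenfold $\cB_y/f(E)$ is defined over the residue field of $(y,f)$, which is finitely generated. Its rational Tate module is $V_\ell E\otimes\sigma^\perp$, so it is of type $G_2$. \qed

\end{document}
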